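# THE ISOMORPHISM PROBLEM FOR LATTICE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

Let $\mathcal A$ be an essentially small Abelian category of homological dimension at most 1, with finite groups $\mathrm{Hom}$ and $\mathrm{Ext}^1$, in which each object has finitely many subobjects. Kapranov [K] assembled the lattice algebra $L(\mathcal A)$ from the group algebra of $\mathcal K_0(\mathcal A)$ and copies of the Ringel algebra $R(\mathcal A)$ indexed by the integers. His main result [K, Theorem 3.4] is that an equivalence $D^b(\mathcal A)\simeq D^b(\mathcal B)$ induces an isomorphism $L(\mathcal A)\simeq L(\mathcal B)$. The elements which he attaches to objects of $D^b(\mathcal A)$ span a subalgebra $DH(\mathcal A)$, now called the twisted derived Hall algebra [T], [SX], [HL].

Later work extended this invariance to other categories and other algebras. Toën [T] and Xiao–Xu [XX] treated homologically finite triangulated categories, Cramer [Cr] Drinfeld doubles, and Gorsky [Go] Hall algebras of complexes. Chen, Ding and Xu [CDX] have reached all idempotent-complete Hom-finite triangulated categories over a finite field. All these results pass from an equivalence of categories to an isomorphism of algebras. One does not expect an equivalence to be necessary: Sevenhant and Van den Bergh [SV] describe $R(\mathcal A)$ by numerical data, and the presentation of $DH(\mathcal A)$ for Dynkin quivers in [HL] does not involve the orientation.

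We replace derived equivalence by a condition which is necessary and sufficient. Let $N(\mathcal A)$ be the quotient of $\mathcal K_0(\mathcal A)$ by the radical of the symmetrized Euler form $(\alpha|\beta)$. For $\alpha\in N(\mathcal A)$, let $c_{\mathcal A}(\alpha)$ be the dimension, possibly infinite, of the space of cuspidal (i.e., primitive) elements of $R(\mathcal A)$ of degree $\alpha$.

**Theorem.** *Suppose that $\mathcal A$ and $\mathcal B$ have finitely many simple objects.*

*(a) The $\mathbf C$-algebras $DH(\mathcal A)$ and $DH(\mathcal B)$ are isomorphic if and only if some isometry of $N(\mathcal A)$ onto $N(\mathcal B)$ carries $c_{\mathcal A}$ to $c_{\mathcal B}$.*

*(b) The $\mathbf C$-algebras $L(\mathcal A)$ and $L(\mathcal B)$ are isomorphic if and only if such an isometry exists and $\mathcal A$, $\mathcal B$ have the same number of simple objects.*

The isomorphisms are not assumed to respect a basis, a grading or the shift. For quivers without oriented cycles the theorem says that either algebra determines, and is determined by, the ground field and the unoriented graph.

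Sufficiency follows quickly from known structure theory (§1). The substance of the paper is necessity, for which we know no precedent. We show that the grading by $N(\mathcal A)$ is intrinsic, and that it allows one to cut the algebra down to any saturated sublattice (§3). For suitable sublattices of rank one and two, the individual sites can be recognized in the abstract algebra (§4). This recovers the form and the numbers of indecomposable objects (§5). In §6 we give examples, one of which shows that the finiteness hypothesis cannot be omitted.

Several tools have models elsewhere. The factorization in §3 is analogous to the semicuspidal decomposition of [TW], and the subquotient used there is the "$B$-algebra" of [BLPW]. The arguments of §4 were suggested by prime factorization of von Neumann algebras [OP] and by rigidity of quantum tori [Y]. Commutation scalars were used as invariants in [AD].

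## §1. Green algebras and their lattice algebras

**(1.1) Green algebras.** Let $I$ be a set, and give $\mathbf Z^{(I)}$ a symmetric bimultiplicative form $(\alpha|\beta)$ with positive real values. Write $\alpha\cdot\beta=\log(\alpha|\beta)$ and $\alpha^2=\alpha\cdot\alpha$. We call $\alpha$ *spacelike*, *isotropic* or *timelike* according as $\alpha^2$ is positive, zero or negative. The sum of the coordinates of $\alpha$ is $|\alpha|$. Inside a form, a homogeneous element stands for its degree.

Consider a real $\mathbf N^{(I)}$-graded algebra with $R_0=\mathbf R$, whose components are finite-dimensional and mutually orthogonal for a positive definite scalar product $\phi$ with $\phi(1,1)=1$. Let $r(u)=\sum u'\otimes u''$ be the adjoint of multiplication. We call $R$, and also its complexification, a *Green algebra* if $r$ is multiplicative for the product
$$(a\otimes b)(a_1\otimes b_1)=(b|a_1)\,aa_1\otimes bb_1 .$$
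By Green's theorem ([Gr], [K, (1.3.7), (1.4.2)]), $R(\mathcal A)$ is a Green algebra. Here $I$ is the set of simple objects, $(A|A)=|\mathrm{End}A|/|\mathrm{Ext}^1(A,A)|$, and $\phi([A],[B])=\delta_{[A],[B]}/|\mathrm{Aut}A|$.

An element is *cuspidal* if $r(u)=u\otimes1+1\otimes u$. In positive degree this means that it is orthogonal to all products of two elements of positive degree. So a real homogeneous orthonormal basis $X$ of the cuspidal elements generates $R$. We call its elements the *generators*. Words of different lengths in $X$ are orthogonal, and
$$\phi(x_1\cdots x_k,\,y_1\cdots y_k)=\sum_{\sigma:\ y_{\sigma a}=x_a}\ \prod_{a<b,\ \sigma a>\sigma b}(x_a|x_b).\tag{1.1.1}$$
Thus $R$ is the quotient of the free algebra on $X$ by the radical of (1.1.1), cf. [BG]. It depends only on the numbers $(x|y)$. It has a *fine grading* by $\mathbf N^{(X)}$, for which it is again a Green algebra.

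In all our examples $X$ splits into mutually orthogonal subsets, on each of which the $(x|y)$ are integral powers of one number $v>1$. We assume this throughout. Put $\mathrm{ad}_xu=xu-(x|u)ux$.

The next result is that of [SV]. We recall the proof because our hypotheses are slightly weaker.

**(1.1.2) Proposition.** *(a) Distinct generators satisfy $x\cdot y\le0$. If $x$ is spacelike, then $a_{xy}=2\,x\cdot y/x^2$ is an integer.*

*(b) The defining relations of $R$ are $\mathrm{ad}_x^{1-a_{xy}}y=0$ for $x$ spacelike and $y\neq x$, and $xy=yx$ for $x\cdot y=0$.*

*(c) One has $\sum\dim R_\alpha\,e^\alpha=\prod_{\alpha>0}(1-e^\alpha)^{-m(\alpha)}$, where $m(\alpha)$ is the dimension of the degree $\alpha$ part of the Borcherds algebra with matrix $(x\cdot y)$.*

*Proof:* Put $t=(x|x)$. The usual rank two computation gives
$$\|\mathrm{ad}_x^ky\|^2=\prod_{j=0}^{k-1}(1+t+\dots+t^j)\bigl(1-t^j(x|y)^2\bigr).$$
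Positivity yields (a) and the relations in (b). These relations are primitive, so they define a twisted Hopf algebra $\tilde R$.

Suppose that $\tilde R\to R$ is not injective. Take a nonzero element $u$ of minimal word length in the kernel, of fine degree $\alpha=x_1+\dots+x_l$. It is primitive, so the square of the antipode fixes it. That square multiplies every word of degree $\alpha$ by $\prod_{a\ne b}(x_a|x_b)$. Hence
$$\sum_a x_a\cdot(\alpha-x_a)=0 .$$
A term is $\le0$ if $x_a$ is not spacelike. Suppose that $x=x_a$ is spacelike. Being primitive, $u$ is a polynomial in the $\mathrm{ad}_x^jy$ with $y\neq x$, so $\mathrm{ad}_x^ku=0$ for some $k$. The coefficient of $x^k\otimes u$ in $r(\mathrm{ad}^k_xu)$ is $\prod_{j<k}(1-t^j(x|\alpha)^2)$. So $x\cdot\alpha\le0$, and the term is negative.

Therefore no $x_a$ is spacelike, and $x_a\cdot x_b=0$ for $a\ne b$. Then $\tilde R_\alpha$ is spanned by one word, which has positive norm in $R$. This contradiction proves (b).

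When an indeterminate is specialized to $v$, the rank of (1.1.1) can only drop, while the dimensions of the algebra presented by (b) can only grow. So $R$ has the generic graded dimension, which is given by (c), see [Kan], [BKM]. ∎

Put $m(-\alpha)=m(\alpha)$. Then $m$ is invariant under reflections in spacelike generators. Moreover,
$$m(\alpha+\deg x)\ge m(\alpha)\quad\text{if } x\in X,\quad \alpha>0,\quad \alpha\ne\deg x,\quad \alpha\cdot x<0.\tag{1.1.3}$$
Indeed, the contravariant form of a Borcherds algebra is positive definite on its root spaces ([Bo], [Kac1, §11.13]), and $\|[e_x,g]\|^2=\|[f_x,g]\|^2-(\alpha\cdot x)\|g\|^2$ for $g$ of degree $\alpha$.

**(1.2) Lattice algebras.** Let $\Gamma$ be a free Abelian group, paired multiplicatively with the degrees of $R$. A *lattice algebra* $L(R,\Gamma)$ is an algebra containing $\mathbf C[\Gamma]$, with basis $K_\mu$, and a copy $R^{(n)}=\{u_n:u\in R\}$ of $R$ for each *site* $n\in\mathbf Z$, with two properties.

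First, the ordered product $\bigotimes_nR^{(n)}\otimes\mathbf C[\Gamma]\to L(R,\Gamma)$ is bijective. Second, with $\deg u_n=(-1)^n\deg u$ and $\deg K_\mu=0$,
$$u_nK_\mu=(u_n|\mu)K_\mu u_n,\qquad u_mw_n=(u_m|w_n)\,w_nu_m\quad(m\ge n+2),\tag{1.2.1}$$
$$u_{n+1}w_n=(u|w)^{-1}\sum(u'|u')^{1/2}\phi(u',w'')\;w'_n\,u''_{n+1}.\tag{1.2.2}$$
Such an algebra is unique when it exists. For generators the relations read
$$x_my_n-(x_m|y_n)\,y_nx_m=\delta_{m,n+1}\,\delta_{xy}\,(x|x)^{-1/2}\qquad(m>n).\tag{1.2.3}$$
These are the boson relations familiar from [HL].

In the notation of [K], put
$$[A]_n=Z(A[-n])=\langle A,A\rangle^nZ_A^{(n)}K_A^{(-1)^{n+1}n}.$$
This substitution makes $u\mapsto u_n$ multiplicative and turns the remaining relations of [K, (3.1)] into (1.2.1–2). As in the proofs of [K], we read (3.1.3) there with the exponent $(-1)^{m+1}$, and (3.1.4) for $m\ge n+2$. By the normal form theorem [K, (3.2.2)],
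$$L(\mathcal A)=L(R(\mathcal A),\mathcal K_0(\mathcal A)),\qquad DH(\mathcal A)=L(R(\mathcal A),0).$$

**(1.3) Leading terms.** We write $\underline\otimes$ for a tensor product in which homogeneous elements of different factors commute up to a bicharacter. Filter $L=L(R,\Gamma)$ by total word length in $X$. The associated graded algebra $G$ is the twisted tensor product of $\mathbf C[\Gamma]$ and the $R^{(n)}$ in which (1.2.1) holds for all $m>n$.

**(1.3.1) Lemma.** *If $A$ is a domain graded by a free Abelian group, then $A\,\underline\otimes\,R$ is a domain. Hence $G$ and $L$ are domains, and the units of $L$ are the nonzero multiples of the $K_\mu$.*

*Proof:* We use leading words, as in [Le]. The map $u\mapsto\sum_w\phi(u,w)w$, summed over words, is injective. It turns multiplication into a shuffle product with positive coefficients. For two homogeneous elements, the lexicographically largest word of their product is the largest shuffle of their largest words. Its coefficient is a nonzero multiple of the product of the two leading coefficients in $A$. The other assertions follow. ∎

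Let $d(a)$ be the largest number of letters from a given subset of $X$ occurring at a given site in the normal form of $a$. Filtering lexicographically by one or more such functions, and then by length, again gives $G$. In particular, $d(ab)=d(a)+d(b)$.

Call $u$ *algebraic on* $a$ if $a$ is killed by a product of operators $D_c:a\mapsto ua-cau$, with $c\in\mathbf C$. These operators commute, and
$$D_{cc'}(ab)=D_c(a)\,b+c\,a\,D_{c'}(b).$$
So such elements $a$ form a subalgebra. If it is the whole algebra, we call $u$ *locally algebraic*. This property passes to the leading term of $u$ for any of the filtrations we use.

By (1.1.2b) and (1.2.3), the following elements are locally algebraic:

- the $K_\mu$;
- the $x_n$ with $x$ spacelike;
- $p_n$ and $p_n+1$, for a generator $p$ orthogonal to all degrees and to $\Gamma$.

**(1.4) Proof of sufficiency.** An isometry carrying $c_{\mathcal A}$ to $c_{\mathcal B}$ gives a bijection of generators which preserves the $(x|y)$. By (1.1.1) it extends to an isomorphism $R(\mathcal A)\to R(\mathcal B)$ preserving $\phi$ and $r$. By (1.2) it then extends to an isomorphism $DH(\mathcal A)\to DH(\mathcal B)$.

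The groups $N(\mathcal A)$, $N(\mathcal B)$ are free. So if the numbers of simple objects agree, the isometry lifts to an isomorphism of Grothendieck groups. Conjugation by $K_\mu$ depends only on the class of $\mu$ in $N$. Hence $L(\mathcal A)\simeq L(\mathcal B)$. ∎

## §2. Counting indecomposable objects

**(2.1) Blocks.** From now until (6.3), our categories have finitely many simple objects. By the Krull–Schmidt theorem, for $R=R(\mathcal A)$ and $\alpha>0$ the exponent $m(\alpha)$ is the number of indecomposable objects of class $\alpha$.

Draw an arrow $S\to T$ between simple objects when $\mathrm{Ext}^1(S,T)\ne0$. The connected components of this quiver give the *blocks* of $\mathcal A$, and $R(\mathcal A)$ is the tensor product of their Ringel algebras. We choose generators blockwise. In one block all groups $\mathrm{Hom}$ and $\mathrm{Ext}^1$ are $p$-groups for a single prime $p$, so the assumption made in (1.1) holds.

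By Vinberg's trichotomy [Kac1, Theorem 4.3, Lemma 4.5], a block is of one of three types:

- *finite*: the form $\alpha\cdot\beta$ is positive definite;
- *tame*: it is positive semidefinite, with radical spanned by a positive vector $\delta$ of full support;
- *wild*: there is a positive vector $\omega$ of full support with $\omega\cdot S<0$ for all simple $S$ in the block.

Each simple object is a generator, up to a scalar. By (1.1.2a), any other generator $x$ satisfies $x\cdot S\le0$ for all $S$, so $x^2\le0$.

Let $W$ be the group generated by reflections in the spacelike simple objects. If $\alpha>0$, $m(\alpha)\neq0$ and $\alpha^2\le0$, then the orbit $W\alpha$ consists of positive vectors. An element $\beta$ of this orbit with $|\beta|$ minimal is *fundamental*: it is positive, has connected support, and satisfies $\beta\cdot S\le0$ for all $S$.

The *mass* of a set of isomorphism classes is $\sum1/|\mathrm{Aut}A|$. Riedtmann's formula for Hall numbers gives
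$$\sum_C\frac{g^C_{AB}}{|\mathrm{Aut}C|}=\frac{|\mathrm{Ext}^1(B,A)|}{|\mathrm{Hom}(B,A)|\,|\mathrm{Aut}A|\,|\mathrm{Aut}B|}.\tag{2.1.1}$$
A *brick* is an object whose endomorphism ring is a field. The objects filtered by given pairwise Hom-orthogonal bricks form an exact Abelian subcategory, closed under extensions, whose simple objects are these bricks [R].

**(2.2) Lemma.** *Let $\mathcal A$ be a single block with $n$ simple objects.*

*(a) If its quiver has no oriented cycle, then the mass of the objects of class $\alpha$ lies between $(\alpha|\alpha)^{-1}$ and $4^n(\alpha|\alpha)^{-1}$.*

*(b) Otherwise either $\mathcal A$ contains a timelike brick, or it is uniserial of type $A^{(1)}_{n-1}$ (with zero form if $n=1$).*

*Proof:* (a) For a suitable ordering of the simple objects, each object of class $\sum a_SS$ has a unique filtration with factors $S^{a_S}$ in that order. By (2.1.1) the mass is
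$$\prod_{S\neq T}|\mathrm{Ext}^1(S,T)|^{a_Sa_T}\Big/\prod_S|\mathrm{Aut}(S^{a_S})|.$$
More than a quarter of the square matrices of a given size over a finite field are invertible. This gives the bounds.

(b) If $U$ is uniserial with top $S$, then $\mathrm{Ext}^1(T,U)\to\mathrm{Ext}^1(T,S)$ is onto. For $T$ simple, a class with nonzero image gives a uniserial extension. So an oriented cycle through distinct $S_1,\dots,S_k$ gives a uniserial brick $Y$ with these factors.

The order of $\mathrm{Ext}^1(S_i,S_{i+1})$ is at least that of $\mathrm{End}\,S_i$ and at least that of $\mathrm{End}\,S_{i+1}$. Hence $Y^2\le0$. Suppose $Y^2=0$. Then these groups are one-dimensional on both sides, and there are no other arrows among the $S_i$. If $k=n$, the category is uniserial [Ga].

If $k<n$, there is a simple $T$ off the cycle with, say, $\mathrm{Ext}^1(T,Y)\neq0$; the other case is dual. Also $\mathrm{Ext}^1(Y,Y)\neq0$. In the category of objects filtered by $T$ and $Y$, take a uniserial $Z$ with factors $T,Y,Y$ from the top. It is a brick, and
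$$Z^2=T^2+4\,T\cdot Y\le\log|\mathrm{End}\,T|-2\log|\mathrm{Ext}^1(T,Y)|<0.\qquad∎$$

**(2.3) Proposition.** *In a tame block, every generator other than a spacelike simple object has radical degree, and there are infinitely many such generators. In any $\mathcal A$ there is a constant $C$ with $m(\alpha)\le C^{|\alpha|}$ for all positive isotropic $\alpha$.*

*Proof:* The first assertion follows from semidefiniteness. It shows that $m(k\delta)$ is the Kac–Moody multiplicity of $k\delta$, which is bounded, plus the number of generators of degree $k\delta$. A fundamental isotropic vector has tame support. So it suffices to prove the bound, too, for a tame block.

In the uniserial case there are $n$ indecomposable objects of each length. Thus $m(k\delta)=n$, whereas the Kac–Moody multiplicity is $n-1$.

Otherwise the quiver has no oriented cycle, and the block is the module category of a tame hereditary algebra over a finite field [Ga]. By [DR], [R], its regular modules form infinitely many tubes, and its other indecomposable modules are bricks. Each tube contains an indecomposable object of class $k\delta$ for all sufficiently divisible $k$. So $m(k\delta)$ is unbounded.

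Each indecomposable module is determined by its length and by a brick of no greater length, namely itself or its regular socle. A brick has no more endomorphisms than elements. So (2.2a) bounds the number of bricks of a given length exponentially. ∎

**(2.4) Proposition.** *Let $\beta>0$ be timelike, and suppose that it is fundamental or that $m(\beta)\neq0$. Then $m(k\beta)$ is not bounded by any exponential function of $k$.*

*Proof:* We may assume that $\beta$ is fundamental and has full support. We first claim that
$$m(k\beta)\ge m(\zeta)\quad\text{whenever } 0<\zeta\le k\beta,\quad |\zeta|>1.$$
We follow [Kac1, Lemma 5.3]. Choose $\alpha$ maximal with $\zeta\le\alpha\le k\beta$ and $m(\alpha)\ge m(\zeta)$. Suppose that $\gamma=k\beta-\alpha$ has nonempty support $J$.

For $S\in J$, (1.1.3) gives $\alpha\cdot S\ge0$, and hence $\gamma\cdot S\le0$. Write $\alpha=\alpha'+\alpha''$, with $\alpha'$ supported on $J$ and $\alpha''$ off $J$. Then $\alpha\cdot\gamma\ge0$, while $\alpha'\cdot\gamma\le0$ and $\alpha''\cdot\gamma\le0$. So all three vanish.

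The support of $\alpha''$ is the whole complement of $J$. By connectedness this complement is empty. Then $\alpha\cdot S=0$ for all $S$. This is impossible in a wild block, and the claim follows.

An exponential bound on $m(k\beta)$ would therefore give an exponential bound on the number of all objects of length $l$, and so on their mass. If the quiver has no oriented cycle, this contradicts (2.2a) for the classes $k\beta$.

Otherwise take a timelike brick $Z$. Let $\mu_k$ be the mass of the uniserial objects of length $k$ in the category of objects filtered by $Z$. For such an object $U$, at least half of the classes in $\mathrm{Ext}^1(Z,U)$ give uniserial objects. So (2.1.1) gives
$$\mu_{k+1}\ge\frac{(Z|Z)^{-k}}{2\,|\mathrm{Aut}Z|}\,\mu_k ,$$
which is again a contradiction. ∎

## §3. Reduction to a sublattice

**(3.1) Factorization of a Green algebra.** Let $R$ be a Green algebra and $\xi$ an additive real function on degrees. If $u$ is homogeneous and $r(u)$ has a nonzero component in $R_\gamma\otimes R_\tau$, call $\gamma$ a *head* and $\tau$ a *tail* of $u$. Define four graded subspaces by the following conditions.

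| Subspace | Condition |
|---|---|
| $R_>$ | $\xi>0$ on all nonzero tails |
| $R_\ge$ | $\xi\ge0$ on all tails |
| $R_\le$ | $\xi\le0$ on all heads |
| $R_<$ | $\xi<0$ on all nonzero heads |

Put $R^\xi=R_\ge\cap R_\le$. All five are subalgebras, because $r$ is multiplicative. Coassociativity gives $r(R_>)\subset R\otimes R_>$ and $r(R_<)\subset R_<\otimes R$.

For $u\in R^\xi$, the part of $r(u)$ whose heads have $\xi=0$ lies in $R^\xi\otimes R^\xi$ and is multiplicative in $u$. It is adjoint to the multiplication of $R^\xi$. Hence $R^\xi$ is a Green algebra.

**(3.1.1) Proposition.** *The multiplication maps*
$$R_>\otimes R^\xi\otimes R_<\longrightarrow R\longleftarrow R_<\otimes R^\xi\otimes R_>$$
*are bijective. The multiplicities of $R^\xi$ are $m(\alpha)$ when $\xi(\alpha)=0$, and zero otherwise.*

*Proof:* We work over $\mathbf R$. For homogeneous $a,a_1\in R_>$ and $b,b_1\in R_\le$,
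$$\phi(ab,a_1b_1)=\sum(a''|b')\,\phi(a'b',a_1)\,\phi(a''b'',b_1).$$
In a nonzero term, $\deg b'$ is a head of $b$ and a tail of $a_1$, so it is zero. The same holds for $\deg a''$. Thus $R_>\otimes R_\le\to R$ is isometric.

Suppose that a homogeneous $u\ne0$ is orthogonal to the image. Among its heads with maximal $\xi$, take one of minimal length. By coassociativity the corresponding component of $r(u)$ lies in $R_>\otimes R_\le$. It is also orthogonal to this space, which is absurd. So the map is bijective.

Next, $\phi(ba,a_1b_1)\neq0$ forces $\deg a_1$ to be a head of $b$ plus a head of $a$. There are three possibilities:

- $\xi(a_1)<\xi(a)$;
- $\xi(a_1)=\xi(a)$ and $|\deg a_1|>|\deg a|$;
- $\deg a_1=\deg a$, and the value is $(a|b)\phi(a,a_1)\phi(b,b_1)$.

By triangularity, $R_\le\otimes R_>\to R$ is bijective. Symmetrically, so are the maps from $R_\ge\otimes R_<$ and $R_<\otimes R_\ge$ to $R$.

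In particular, $R^\xi\otimes R_<$ and $R_<\otimes R^\xi$ inject into $R_\le$. The first map is onto by the orthogonality argument above, applied to a longest head with $\xi=0$. The second is then onto by dimension.

For the last assertion, take the logarithm of the resulting factorization of graded dimensions and keep the terms with $\xi=0$. ∎

**(3.2) Reduction of a lattice algebra.** Grade $L=L(R,\Gamma)$ by the values of $\xi$, and put
$$L^\xi=L_0\Big/\sum_{s>0}L_{-s}L_s .$$
This algebra depends only on $L$ as a graded algebra.

**(3.2.1) Proposition.** *The copies of $R^\xi$ at all sites, together with $\mathbf C[\Gamma]$, generate a lattice algebra $L(R^\xi,\Gamma)\subset L_0$. It maps isomorphically onto $L^\xi$.*

*Proof:* For $u,w\in R^\xi$, a nonzero term of (1.2.2) has $\xi(u')=\xi(w'')=0$. This proves the first statement.

Let $H_+$ be spanned by the ordered products with factors in $R_>$ at even sites and in $R_<$ at odd sites. Define $H_-$ with the opposite parities. Applying (3.1.1) at each site of $G$, we see that multiplication
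$$H_-\otimes L(R^\xi,\Gamma)\otimes H_+\to L$$
is bijective.

The space $H_+$ is a subalgebra. Indeed, consider (1.2.2). If $u\in R_<$ and $w\in R_>$, only the term with $\deg u'=0$ survives. If $u\in R_>$ and $w\in R_<$, then $w'\in R_<$ and $u''\in R_>$.

Write $H_+=\mathbf C\oplus\bar H_+$, where $\bar H_+$ is the ideal of positive degree. The degrees in $H_-$ are negative, except on scalars. Hence the left ideal generated by the $L_s$ with $s>0$ is
$$L\bar H_+=H_-\,L(R^\xi,\Gamma)\,\bar H_+ .$$
In degree zero, $L(R^\xi,\Gamma)$ is a complement to it. ∎

**(3.3) Notation.** Let $R=R(\mathcal A)$, and let $\Gamma$ be $\mathcal K_0(\mathcal A)$ or $0$. The lattice $N=N(\mathcal A)$ is the orthogonal sum of the lattices $N_b$ of the blocks. For $\alpha\in N\setminus\{0\}$, let $\bar m(\alpha)$ be the sum of $m$ over the preimages of $\alpha$. Call $\alpha$ a *root* if $\bar m(\alpha)\ne0$. In a wild block $\bar m$ is finite, and the classes of indecomposable objects are the roots with $\omega\cdot\alpha<0$.

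For a saturated sublattice $M\subset N$, choose $\xi:N\to\mathbf R$ with kernel $M$, and write $R^M$, $L^M$ for $R^\xi$, $L^\xi$. The degrees occurring in $L^M$ form the subgroup generated by the roots in $M$.

By (3.1.1), $R^M$ is the tensor product of the reductions of the blocks. So for $M\subset N_b$ we have
$$R^M=\Xi\otimes P .$$
Here $\Xi$ comes from the block $b$, and $P$ is a polynomial algebra on generators of radical degree.

## §4. Two rigidity properties

**(4.1) Admissible sublattices.** Call a saturated $M\subset N_b$ *admissible* if it contains a timelike root and one of the following holds:

- $M$ has rank one;
- $M$ has rank two, is nondegenerate, and contains a nonzero isotropic vector.

The block $b$ is then wild. The generators of $\Xi$ satisfy $\omega\cdot x<0$, so their classes in $M$ are nonzero.

**(4.1.1) Lemma.** *If $M$ is admissible, then $\Xi$ has at most one spacelike generator and infinitely many timelike ones. If $z,x$ are generators of $\Xi$, with $z$ timelike and $x$ not spacelike, then $z\cdot x<0$.*

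*Proof:* Two spacelike generators lie in one open half-space and have nonpositive product, so their classes are not proportional. They would span a hyperbolic plane, with Cartan integers whose product $a$ exceeds $4$. A rational isotropic vector would make $a(a-4)=(a-2)^2-4$ a square, which is impossible.

If there were only finitely many timelike generators, then (2.3) would bound the number of generators of length $l$ in $\mathcal K_0(\mathcal A)$ exponentially. The graded dimension of $\Xi$ would be bounded in the same way. This contradicts (2.4) and (3.1.1).

Finally, $z\cdot x\le0$, and a nonzero vector of $M$ orthogonal to $z$ is spacelike. ∎

Denote the spacelike generator, if there is one, by $E$, and its class in $M$ by $\gamma$. Call the other generators of $\Xi$ *major*. Let $\Xi^\circ$ be the subalgebra generated by the $\mathrm{ad}_E^jx$ with $x$ major. If there is no $E$, put $\gamma=0$ and $\Xi^\circ=\Xi$.

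The free algebra on $E$ and the major generators is an Ore extension, in the variable $E$, of the free algebra on all the $\mathrm{ad}_E^jx$. The relations (1.1.2b) lie in the latter algebra. So $\Xi$ is an Ore extension of $\Xi^\circ$, and $\Xi^\circ$ is presented by these relations and their images under powers of $\mathrm{ad}_E$.

For a timelike generator $z$, the only such relations involving $z$ say that $\mathrm{ad}_E^jz=0$ for $j>-a_{Ez}$. Therefore $\Xi^\circ$ is a free product
$$\Xi^\circ=\Xi_1*T(Z).\tag{4.1.2}$$
Here $Z$ is spanned by the $\mathrm{ad}_E^jz$, $T(Z)$ is its tensor algebra, and $\Xi_1$ is the part not involving $z$.

**(4.2) Recognition of the sites.** Let $M$ be admissible. For $a\in L^M$, let $d_n(a)$ count major letters at site $n$, as in (1.3). The subalgebra $L_{\hat n}=\{a:d_n(a)\le0\}$ is generated by $\mathbf C[\Gamma]$ and all the generators except the major ones at site $n$.

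**(4.2.1) Lemma.** *Fix a site $m$ and a timelike generator $z$. Let $B\subset L^M$ be the subalgebra of elements not involving $z_m$. If $y\in B$, $d_m(y)>0$, and $ya-cay\in B$ for some $c\in\mathbf C$, then $a\in B$.*

*Proof:* Suppose that $a$ has degree $k>0$ in $z_m$. Filter lexicographically by the degree in $z_m$, by $d_m$, by length, and by the degree in the Ore variable $E_m$. The associated graded algebra has the form $A\,\underline\otimes\,\Xi^\circ$, and the leading terms satisfy $\bar y\bar a=c\,\bar a\bar y$.

The element $\bar y$ lies in the domain $A\,\underline\otimes\,\Xi_1$ and has $d_m(y)>0$ major letters. By (4.1.2), the part of degree $k$ in $z_m$ is
$$A\otimes\Xi_1\otimes Z\otimes\Xi_1\otimes\cdots\otimes Z\otimes\Xi_1,$$
with $k$ factors $Z$. Grade it by the number of major letters in the first factor $\Xi_1$. Right multiplication by $\bar y$ preserves this degree. Left multiplication raises it, and is injective because the module is free over $A\,\underline\otimes\,\Xi_1$. This is a contradiction. ∎

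**(4.2.2) Proposition.** *Let $\Phi$ be an algebra isomorphism between the reductions of two categories along admissible sublattices. Then there is a permutation $n\mapsto n'$ of $\mathbf Z$ with $\Phi(L_{\hat n})=L'_{\hat n'}$.*

*Proof:* Any finite set of elements omits some timelike generator, by (4.1.1). So (4.2.1) shows that an element with $d_m>0$ is not algebraic on a suitable $z_m$. The $K_\mu$, the $E_n$ and the generators coming from $P$ are locally algebraic. Hence their images lie in every $L'_{\hat m}$.

Fix $m$. Suppose that two major generators $x_n$, $y_l$ at different sites both have images with $d_m>0$. Choose $z$ occurring in neither image, and let $B$ be as in (4.2.1).

By (1.2.1) and (1.2.3), each generator $a$ of the source, including each $K_\mu$, has a scalar twisted commutator with at least one of $x_n$, $y_l$. So $\Phi(a)\in B$. This contradicts surjectivity.

Consequently $\Phi(L_{\hat n})\subset L'_{\hat m}$ for some $n$. The same argument for $\Phi^{-1}$ gives $L'_{\hat k}\subset\Phi(L_{\hat n})$ for some $k$. Then $k=m$, and both inclusions are equalities. By symmetry every $n$ occurs. ∎

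**(4.3) The affine case.** Let $U$ be the Green algebra generated by the simple objects of a tame block with nonzero form, and let $Q$ be the Grothendieck group of that block. By (1.1.2), $U$ is the positive part of a quantum affine algebra at a real parameter $v>1$.

We use the following facts ([Be]; [Da, Theorems 5.3.2, 6.2.2, 6.2.3 and §7]). They hold whenever $v$ is not a root of unity; see [BN] for the integral form which permits specialization.

(i) $U$ has a basis of ordered monomials in real root vectors $E_\beta$ and commuting imaginary root vectors $h_{i,r}$ of degree $r\delta$. Each $E_\beta$ is at a finite distance from one end of the order, and the $h_{i,r}$ are in the middle. A twisted commutator of two root vectors, with scalar $(\beta|\beta')^{\pm1}$ and the sign fixed by the order, is a combination of monomials in the root vectors strictly between them.

(ii) Here $i$ is a vertex of the finite diagram, and $r$ is a positive multiple of a certain $d_i\in\{1,2,3\}$. For $s\in d_j\mathbf N$,
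$$[h_{i,r},E_{\alpha_j+s\delta}]=b_{ijr}\,E_{\alpha_j+(s+r)\delta},$$
where $b_{ijr}=0$ unless $d_j\mid r$. For each $r$, the matrix $(b_{ijr})$ indexed by the $i,j$ with $d_i,d_j\mid r$ is invertible.

By (i), filtering by the degree in the first or the last root vector degenerates $U$ into a twisted tensor product. One factor is the polynomial algebra in that vector, and the other is generated by the remaining root vectors. We say that the vector has been *split off*. The operation can be repeated.

Let $P$ be a polynomial algebra on generators of radical degree. Grade $L(U\otimes P,\Gamma)$ by $Q$, giving $P$ degree zero.

**(4.3.1) Proposition.** *Every locally algebraic element of $L(U\otimes P,\Gamma)$ is $Q$-homogeneous.*

*Proof:* Suppose that $u$ is locally algebraic and has at least two nonzero components $u^j$ for some grading $Q\to\mathbf Z$. Given a filtration $f$ by graded subspaces, choose $s\in\mathbf R$ such that $f(u^j)+sj$ attains its maximum at least twice. The filtration $f+s\deg$ has the same associated graded algebra as $f$. For it, the leading term of $u$ is again inhomogeneous and locally algebraic.

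Apply this first to pass to $G$, and then to split off real root vectors at the sites occurring in $u$. No new root vector enters $u$ in the process. After finitely many steps, $u$ involves only split-off vectors $y_1,\dots,y_k$, imaginary root vectors, the $K_\mu$, and generators of $P$.

*Step 1: no imaginary root vector occurs.* Fix a site and write $u=f(h)\in A[h]$. Here $h$ denotes the imaginary root vectors at that site, and $A$ is the domain generated by the other variables.

Fix $j$, and choose $s_0\in d_j\mathbf N$ so large that no $E_{\alpha_j+s\delta}$ with $s\ge s_0$ has been split off. These vectors freely generate a right $A[h]$-module. Identify it with $A[h][t^{d_j}]$ by sending $E_{\alpha_j+(s_0+s)\delta}$ to $t^s$.

By (ii), left multiplication by $u$ becomes left multiplication by $f^\sigma(h_{i,r}+b_{ijr}t^r)$, for an automorphism $\sigma$ of $A$. Right multiplication by $u$ preserves the degree in $t$. If this polynomial depended on $t$, every $D_c$ would be injective on the module, and $u$ would not be locally algebraic.

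So $f$ is invariant under translation by $(b_{ijr}t^r)_{i,r}$ for all $j$ and all $t\in\mathbf C$. The translations preserving a polynomial form a linear subspace. By (ii), these vectors span the space of the finitely many variables occurring in $f$. Hence $f\in A$.

*Step 2: the remaining variables.* The generators of $P$ are now central, and we specialize them to generic complex numbers. Since $u$ is inhomogeneous, its Newton polytope has an edge along which the exponents of the $y_j$ vary. The leading term along this edge is
$$w=w_0f(z),\qquad z=y^bK_\nu,\quad b\in\mathbf Z^k\setminus\{0\}.$$
Here $w_0$ is a monomial, and $f$ is a nonconstant polynomial with $f(0)\neq0$.

Let $y$ be a monomial in our variables, or a generator of $U$ at a site outside the range occupied by them. Write $zy=\lambda yz$ and $zw_0=\kappa w_0z$, with $\lambda,\kappa>0$. In the skew field of fractions of the quantum affine space generated by $y$ and our variables,
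$$w^lyw^{-l}=\mathrm{const}\cdot y\prod_{j=1}^l\frac{f(\lambda\kappa^{-j}z)}{f(\kappa^{-j}z)} .$$
Since $w$ is algebraic on $y$, these rational functions span a finite-dimensional space as $l\geq 1$ varies.

For $y=w_0$ they equal $f(z)/f(\kappa^{-l}z)$. Their poles show that $\kappa=1$. For general $y$ they are then the powers of $f(\lambda z)/f(z)$. So this ratio is constant, and $\lambda=1$. Thus $z$ commutes with every such $y$.

Let $\beta_j=\deg y_j$ and $\beta=\sum b_j\beta_j$. Commutation with generators far to the left and far to the right shows that $\beta-\nu$ and $\beta+\nu$ are orthogonal to $Q$. Hence so are $\beta$ and $\nu$.

Number the variables so that $y_ly_j=(\beta_l|\beta_j)y_jy_l$ for $l>j$, and take the least $j$ with $b_j\ne0$. Commutation of $z$ with $y_j$ gives
$$0=(\beta-b_j\beta_j)\cdot\beta_j=-b_j\beta_j^2 .$$
But $\beta_j$ is a real root, so this is a contradiction. ∎

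## §5. Recovering the invariants from the algebra

Let $L$, $L'$ be either $L(\mathcal A)$, $L(\mathcal B)$ or $DH(\mathcal A)$, $DH(\mathcal B)$. Let $\Phi:L\to L'$ be an isomorphism of $\mathbf C$-algebras. Primes will refer to $\mathcal B$.

**(5.1) Proposition.** *There is a group isomorphism $\psi:N\to N'$ with $\Phi(L_\alpha)=L'_{\psi\alpha}$.*

*Proof:* It suffices to characterize the family of subspaces $L_\alpha$, $\alpha\in N$, intrinsically. They are all nonzero, and $\psi$ is then additive because $L$ is a domain.

In $L(\mathcal A)$ they are the joint eigenspaces of conjugation by units, by (1.3.1). The same lemma identifies $\mathcal K_0(\mathcal A)$ with the group of units modulo scalars. So $L(\mathcal A)$ also determines the number of simple objects.

Now let $L=DH(\mathcal A)$. Call an automorphism $\sigma$ *locally inner* if for every finite subset there is $y\ne0$ with $ya=\sigma(a)y$ on that subset. For a generator $x$, the automorphism $a\mapsto(x|a)a$ is locally inner: take $y=x_n$ with $n$ large and even. These automorphisms separate the $L_\alpha$. It remains to show that every locally inner $\sigma$ is scalar on each $L_\alpha$.

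Such a $\sigma$ preserves every degree function which is additive on products. Counting letters as in (1.3) gives $\sigma(x_n)\in\mathbf C^*x_n+\mathbf C$. The highest and lowest fine degrees, for an ordering of $\mathbf Z^{(X)}$, show that the constant term vanishes. By (1.2.3),
$$\sigma(x_n)=\chi(x)^{(-1)^n}x_n$$
for a character $\chi$ of $\mathbf Z^{(X)}$. We must show that $\chi$ factors through $N$.

Let $X_0\subset X$ be finite and contain the simple objects. For each timelike simple $S$, let it also contain a generator of degree $2S$. One exists, because there are at least two objects of that class.

Choose $y\neq 0$ with $yx_0=\chi(x)x_0y$ for all $x\in X_0$. Pass to $G$, take a multihomogeneous component, and extract a tensor factor at site $0$. We obtain $\nu\in N$ and a nonzero finely homogeneous $u\in R$ with
$$ux=c_x\,xu,\qquad c_x=\chi(x)(\nu|x)\qquad(x\in X_0).$$

Let $\partial$ be the adjoint of left multiplication by $x$. Put $t=(x|x)$, and let $k$ be maximal with $\partial^ku\ne0$. The twisted Leibniz rule gives
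$$\partial^{k+1}(xu)=(1+\dots+t^k)\,\partial^ku,\qquad\partial^{k+1}(ux)=(u|x)\,t^{-k}(1+\dots+t^k)\,\partial^ku .$$
So $c_x=(u|x)t^{-k}$. The mirror argument gives $c_x^{-1}=(u|x)t^{-k'}$. Hence
$$2\,u\cdot x=(k+k')\,x^2.\tag{5.1.1}$$

If $x$ is not timelike, this gives $u\cdot x\ge0$. If $x$ is timelike and occurs $l$ times in $u$, then $k,k'\le l$. By (1.1.2a), equality (5.1.1) then forces all the other letters of $u$ to be orthogonal to $x$.

Apply this to the generator of degree $2S$. It shows that a timelike simple $S$ does not occur in $u$, and so $u\cdot S=0$. Thus $u\cdot S\ge0$ for every simple $S$.

Pairing with $\delta$ or $\omega$ now shows that $u\cdot S=0$ throughout each tame or wild block. For $x\in X_0$ in such a block, (5.1.1) gives $kx^2=0$, and so $c_x=1$.

In a finite block the generators are the simple objects, and they form a basis of $N_b$. So on $X_0$ the character $\chi$ agrees with a character of $N$. Since $X_0$ can be arbitrarily large, $\chi$ factors through $N$. ∎

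**(5.2) Matching the blocks.** Identify $N$ with $N'$ by $\psi$. For every saturated $M$, using the same $\xi$ on both sides, we get a graded isomorphism $L^M\simeq L'^M$. This has three consequences.

First, take $M=0$. The reduction is commutative exactly when no indecomposable object has radical class, that is, when there is no tame block. In that case $c(0)=0$, and otherwise $c(0)$ is countably infinite by (2.3). Hence $c_{\mathcal A}(0)=c_{\mathcal B}(0)$.

Second, take $M$ of rank one. By (3.3), the roots of $\mathcal A$ and $\mathcal B$ lie on the same lines. If $S\neq T$ are adjacent simple objects, then $S$ and $T$ are roots, and $S+T$ is a root or zero. So they lie in the same block of $\mathcal B$. By symmetry, the nonzero summands $N_b$ are the same for both categories.

Third, the lines through timelike roots are the same. For such a line $M$, the algebra $\Xi$ is free on infinitely many generators, by (4.1.1) and (1.1.2b). If instead the form on $M$ is positive semidefinite, then any finitely many generators of $R^M$ generate a tensor product of polynomial algebras and algebras of finite or affine type. In that case all finitely generated subalgebras of $L^M$ have subexponential growth.

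By (2.4), a block is wild exactly when it has a timelike root. So wild blocks correspond to wild blocks.

It remains to find, for each nonzero $N_b$, an isometry between its two forms which matches $c_{\mathcal A}$ and $c_{\mathcal B}$ on $N_b\setminus\{0\}$.

**(5.3) Wild blocks.** Suppose that $M\subset N_b$ is admissible for both categories. By (4.2.2), the isomorphism preserves $L^\circ=\bigcap_nL_{\hat n}$, and carries
$$L[n]=\bigcap_{k\ne n}L_{\hat k}$$
onto $L'[n']$.

The algebra $L^\circ$ is generated by the $K_\mu$, the $E_n$ and the copies of $P$. It is a directed union of Noetherian domains, so free modules over it have a well-defined rank. Its degrees form the group $\mathbf Z\gamma$. Hence $\gamma'=\pm\gamma$.

The right $L^\circ$-module $L[n]$ is free on a basis of $\Xi^\circ$ placed at site $n$. By (4.1.1), the major generators lie in one half of the cone $\alpha^2\le0$. The degree of a nonzero $\mathrm{ad}_E^jx$ lies on the segment between $x$ and its reflection in $\gamma$. So all degrees of $\Xi^\circ$ lie in that half-cone.

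Consequently $\Xi^\circ$ has finite-dimensional components for the grading by $M/\mathbf Z\gamma$. Their dimensions are the ranks over $L^\circ$ of the components of $L[0]$. They therefore agree for $\mathcal A$ and $\mathcal B$, up to a common sign of the degree. By (3.1.1),
$$\sum_{\alpha\in C}\bar m(\alpha)=\sum_{\alpha\in C}\bar m'(\alpha)\quad\text{for every nonzero coset } C\in M/\mathbf Z\gamma ,\tag{5.3.1}$$
and only $\alpha$ with $\alpha^2\le0$ contribute.

We now show that the forms and the functions $\bar m$, $\bar m'$ coincide on $N_b$.

*Case 1: timelike roots.* Let $M$ be the line through such a root. Then $\gamma=0$, and (5.3.1) gives $\bar m=\bar m'$ on $M$.

Take a generator $x$ of $\Xi$, of class $\beta$, and three distinct even sites $n_1,n_2,n_3$. Write $x_{n_j}x_{n_k}=c_{jk}x_{n_k}x_{n_j}$. Then $c_{12}c_{23}c_{31}=(\beta|\beta)^{\pm1}$.

For length followed by an ordering of $\Gamma'$, the leading term of the image of $x_{n_j}$ has the form $u_jK_{\mu_j}$. Here $u_j$ has degree $\beta$ and, apart from central variables, lives at the single site $n'_j$. The contributions of the $K_{\mu_j}$ cancel in the cyclic product. So this product also equals $\bigl((\beta|\beta)'\bigr)^{\pm1}$.

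Both $(\beta|\beta)$ and $(\beta|\beta)'$ are less than $1$, so they are equal. By (2.4), every rational line near $\omega$ contains a timelike root. Hence the two forms coincide on $N_b$.

*Case 2: spacelike roots.* On such a line, $\Xi$ has exactly one generator, since two would have positive product. So the only roots on the line are the two generators of the group of degrees of $L^M$, and they have multiplicity one. This holds for both categories.

*Case 3: isotropic roots.* Let $\alpha$ be an isotropic root of either category. Its line contains a root of $\mathcal A$, so $\omega\cdot\alpha\ne0$. The saturation $M$ of $\mathbf Z\alpha+\mathbf Z\omega$ is therefore admissible for both categories.

If $\gamma=0$, then (5.3.1) gives $\bar m(\alpha)=\bar m'(\alpha)$. Otherwise $\alpha+\mathbf Z\gamma$ contains exactly two isotropic vectors, $\alpha$ and its reflection in $\gamma$. They have equal multiplicities for each category. Cancelling the timelike terms of (5.3.1) by Case 1 gives $2\bar m(\alpha)=2\bar m'(\alpha)$.

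Finally we match the positive roots. Replacing $\omega'$ by a multiple, we may assume that it is a root. It is timelike. So an element of $\pm W$, which preserves the form and $\bar m$, moves it to the image of a fundamental vector of $\mathcal A$. Modify the identification of the lattices by this element.

Every class $\alpha$ of an indecomposable object in our block of $\mathcal A$ now satisfies $\omega'\cdot\alpha\le0$. So it is a positive root for $\mathcal B$. The two Ringel algebras of the block therefore have the same $N_b$-graded dimension.

The number $c(\alpha)$ is the codimension, in degree $\alpha$, of the subalgebra generated by the generators with smaller $|\omega\cdot x|$. By (1.1.1) and induction on $|\omega\cdot\alpha|$, we get $c_{\mathcal A}=c_{\mathcal B}$ on $N_b\setminus\{0\}$.

**(5.4) Finite and tame blocks.** Take $M=N_b\neq0$. By (2.3), $R^M=U\otimes P$, where $U$ is generated by the simple objects of the block and $P$ now includes all generators of radical degree. Let $Q$, $Q'$ be the Grothendieck groups of the two blocks.

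The images of the generators of $L^M$ are $Q'$-homogeneous. In finite type this follows from (5.1), and in affine type from (4.3.1). For a generator $p$ of $P$, the images of both $p_n$ and $p_n+1$ are homogeneous, so they have degree zero. The same is true of the images of the $K_\mu$. By (1.2.3), the images of $x_n$ and $x_{n+1}$ have opposite degrees.

The same argument applies to the inverse map. So the isomorphism is graded with respect to an isomorphism $\hat\psi:Q\to Q'$ which lifts $\psi$.

Apply (3.2.1) with a function $\xi$ which vanishes on $P$ and has a kernel of rank one on $Q$. As in (5.2), $\hat\psi$ matches the lines through the roots of the two Kac–Moody algebras. It also matches the radicals. Real roots are primitive vectors, and the imaginary roots are the nonzero radical vectors. Hence $\hat\psi$ matches the root systems.

Root strings determine the Cartan integers [Kac1, Proposition 5.1]. By connectedness, $\hat\psi$ therefore multiplies the form $\alpha\cdot\beta$ by a constant $\lambda>0$.

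Reduce once more, along the line of a simple object $S$. The result is $L(\mathbf C[E]\otimes P,\Gamma)$, with $\deg E=S$. Consider the group generated by the scalars $c$ such that $ab=cba$ for some nonzero $a,b$ in this algebra. Leading terms show that it is generated by $(S|S)$ and the $(S|\mu)$, $\mu\in\Gamma$.

This is a nontrivial cyclic subgroup of $\mathbf R_{>0}$. Computed from $\mathcal B$, it is replaced by its $\lambda$-th power. So $\lambda=1$.

Any two root bases of an indecomposable Kac–Moody root system are conjugate under the Weyl group up to sign [Kac1, Proposition 5.9]. We may therefore modify $\hat\psi$ to an isometry which matches the simple objects. These are the only generators of nonzero degree in $N_b$. This completes the proof of the Theorem. ∎

## §6. Examples and discussion

**(6.1) Corollary.** *Let $\mathcal A$ and $\mathcal B$ be the categories of finite-dimensional representations of nonempty finite quivers without oriented cycles, over $\mathbf F_q$ and $\mathbf F_{q'}$. The following are equivalent:*

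*(i) $L(\mathcal A)\simeq L(\mathcal B)$;*

*(ii) $DH(\mathcal A)\simeq DH(\mathcal B)$;*

*(iii) $q=q'$, and the underlying graphs are isomorphic.*

*Proof:* The simple objects have distinct classes in $N$. These classes are exactly the spacelike $\alpha$ with $c(\alpha)\ne0$. We have $(S|S)=q$, and $(S|T)=q^{-e/2}$ when $e$ edges join $S\ne T$. So (i) and (ii) each imply (iii).

Conversely, the number of representations of a given dimension vector does not depend on the orientation [Kac2]. By the induction at the end of (5.3), carried out in $\mathcal K_0$, neither does the number of generators of each degree. ∎

For instance, orient a square with three arrows in one direction and one in the other, or with two in each direction. The tubes of rank greater than one have rank $3$ in the first case and ranks $2,2$ in the second. So the derived categories are not equivalent, although the lattice algebras are isomorphic.

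**(6.2) Tame and wild behaviour.** The nilpotent representations of the cyclically oriented square give the same lattice algebra again. Yet this category has $4$ indecomposable objects of class $\delta$, while the two above have $q+3$. In a tame block these numbers are lost.

In a wild block they are retained. Compare the representations of the quiver with three parallel arrows with the nilpotent representations of the quiver obtained by reversing one arrow. The symmetrized Euler forms coincide and are nondegenerate. The numbers of indecomposable objects of class $S+T$ are $q^2+q+1$ and $q+2$, and $c(S+T)$ is one less in each case. So neither the lattice algebras nor the derived Hall algebras are isomorphic.

**(6.3) Infinitely many simple objects.** Here the condition of the Theorem is no longer necessary. Let $\mathcal B$ consist of the finite-dimensional representations of the linearly oriented quiver with vertex set $\mathbf Z$. Consider the interval modules
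$$[0,0],\quad[-1,0],\quad[-1,1],\quad[-2,1],\quad[-2,2],\ \dots$$
They are exceptional and generate $D^b(\mathcal B)$. Between two consecutive ones, the morphisms of all degrees and in both directions form a one-dimensional space. Between any other two there are none.

Shift these modules so that the nonzero morphisms between neighbours have degree $1$. They are then the simple objects of a hereditary heart $\mathcal A$, with $D^b(\mathcal A)\simeq D^b(\mathcal B)$. So $L(\mathcal A)\simeq L(\mathcal B)$ by [K, Theorem 3.4]. But the graph of $\mathcal A$ is a half-line and that of $\mathcal B$ is a line, so no isometry carries $c_{\mathcal A}$ to $c_{\mathcal B}$.

We leave open the classification for infinitely many simple objects, and the description of all isomorphisms between two given lattice algebras.
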